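\documentclass[12pt, reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Generating sequences in transcendental extensions]
{Toroidalization of generating sequences in arbitrary extensions of
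function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K^*/K$ be an extension, possibly transcendental, of algebraic
function fields of any dimension over a field of characteristic $0$.
Let $\nu^*$ be a valuation of $K^*$ with restriction $\nu$ to $K$,
dominating an extension $R\to S$ of algebraic regular local rings. We
prove that generating sequences of $\nu$ and $\nu^*$ can be put in
toroidal form by monoidal transforms of $R$ and $S$ if and only if
$\nu^*/\nu$ satisfies Abhyankar's equality. Ghezzi, H\`a and
Kashcheyeva proved the case of finite extensions in dimension two. We
also treat finitely generated extensions over an arbitrary Noetherian
local domain. There a generating sequence of $\nu^*$ can be obtained,
after blowing up, by adding finitely many elements to one of $\nu$ if
and only if $\nu^*/\nu$ satisfies Abhyankar's equality and has no
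defect.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field. A local domain is called \emph{algebraic} if it
is essentially of finite type over $\kk$. We write $m_A$ for the
maximal ideal of a local ring $A$, and $\kappa(A)$ for its residue
field.

Let $K^*/K$ be an extension of algebraic function fields over $\kk$,
not necessarily finite. Fix a $\kk$-valuation $\nu^*$ of $K^*$, with
valuation ring $V^*$, value group $\Gamma^*$ and residue field
$\kappa^*$. Let $\nu$, $V$, $\Gamma$, $\kappa$ be the corresponding
objects for $K$. We study extensions $R\to S$ of algebraic regular
local rings of $K$ and $K^*$ which are dominated by $V^*$, that is,
germs of dominant morphisms of nonsingular varieties.

For a map of curves, regular parameters $x$ of $R$ and $y$ of $S$
satisfy $x=\delta y^e$ with $\delta$ a unit, and this relation
describes the extension of valuations. In higher dimension, regular
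parameters have to be replaced by generating sequences. For a subring
$A$ of $V^*$ and $0\le\gamma\in\Gamma^*$, put
$$I_\gamma(A)=\{f\in A\mid \nu^*(f)\ge\gamma\}.$$
Following Spivakovsky \cite{Spi}, a finite or countable family
$\{Q_i\}$ of nonzero elements of $A$ is a \emph{generating sequence}
of the valuation in $A$ if each $I_\gamma(A)$ is generated by the
monomials in the $Q_i$ of value at least $\gamma$.

Ghezzi, H\`a and Kashcheyeva \cite{GHK} considered finite extensions
in dimension two, with $\kk$ algebraically closed of characteristic
$0$. Starting from the Strong Monomialization theorem of Cutkosky and
Piltant \cite{CP}, they proved that after quadratic transforms there
are generating sequences of $\nu$ and $\nu^*$ whose first members are
related by monomials and whose other members coincide. This was
extended to separable defectless extensions in positive characteristic
by Ghezzi and Kashcheyeva \cite{GK}, to all ground fields of
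characteristic $0$ by Cutkosky and Vinh \cite{CV}, and to two
dimensional excellent rings by Cutkosky \cite{CRam}. For finite
separable extensions in dimension two, Cutkosky \cite{CDef} showed
that finite generation of the extension of associated graded rings,
after blowing up, characterizes the absence of defect.

In higher dimension the closest result is also due to Cutkosky
\cite{CAJ,CFG}. If $K^*/K$ is finite and $\kk$ has characteristic $0$,
then after a birational extension $\gr_{\nu^*}(S)$ is a finite free
$\gr_\nu(R)$-module. There $S$ is normal but need not be regular. For
transcendental extensions, his Local Monomialization theorem
\cite{CTr,CStr} puts the regular parameters in monomial form, but does
not deal with the rest of a generating sequence.

We determine all the extensions for which toroidalization is possible.
The extension $\nu^*/\nu$ is called \emph{Abhyankar} if
\begin{equation}\label{abh}
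\trdeg(K^*/K)=\dim_\QQ\big((\Gamma^*/\Gamma)\otimes\QQ\big)
+\trdeg(\kappa^*/\kappa).
\end{equation}
Every finite extension has this property. Toroidal structures are
defined in Section \ref{statement}. In a toroidal structure the later
members of the two sequences agree up to monomial factors. In a
\emph{strict} one they can be taken equal, as in \cite{GHK}.

\begin{theorem}[Theorem \ref{main}]
Suppose that $\kk$ has characteristic $0$. There exist sequences of
monoidal transforms $R\to\bar R$ and $S\to\bar S$ along $\nu^*$, such
that $\bar S$ dominates $\bar R$ and the generating sequences of $\nu$
and $\nu^*$ in $\bar R\to\bar S$ have a toroidal structure, if and
only if $\nu^*/\nu$ is Abhyankar. The structure can then be taken
strict if $\nu$ has rational rank at most $1$ or if
$\trdeg(K/\kk)\le2$.
\end{theorem}

The equivalence puts no restriction on the dimensions, the rank or the
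residue fields. Our second theorem covers positive and mixed
characteristic.

\begin{theorem}[Theorem \ref{general}]
Let $R$ be any Noetherian local domain dominated by $\nu$, with
quotient field $K$, and let $K^*/K$ be finitely generated. After
birational extensions along the valuations, a generating sequence of
$\nu^*$ can be obtained by adding finitely many elements to one of
$\nu$ if and only if $\nu^*/\nu$ is Abhyankar and defectless. If $\nu$
admits embedded local uniformization, this condition is also
equivalent to toroidalization by regular local rings, and the toroidal
structure can be taken strict whenever $\nu^*$ has rank $1$.
\end{theorem}

Uniformization is assumed only for $\nu$. Thus the second statement is
unconditional, in every characteristic, for morphisms from a variety
of any dimension to a variety of dimension at most three.

The explicit generating sequences of \cite{Spi,GHK} are special to
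dimension two, and we do not use them. The proof has four steps.

\begin{enumerate}
\item[(1)] We show that $\nu^*/\nu$ is Abhyankar and defectless
exactly when $V^*$ is essentially finitely generated over $V$ up to
monomials (Proposition \ref{pair}). This gives the necessity of the
condition.

\item[(2)] We adjoin variables to obtain an extension of valuation
rings with equal value groups. Flatness then transfers all valuation
ideals at once to Noetherian subrings (Proposition \ref{key}).

\item[(3)] A suitable choice of monomials makes these subrings regular
and toroidal (Proposition \ref{regular}). In rank $1$, Proposition
\ref{arith} gives a choice for which the structure is strict.

\item[(4)] In characteristic $0$, we show that the rings given by
Local Monomialization become, after further monoidal transforms, those
of Proposition \ref{regular}.
\end{enumerate}

Step (1) is a logarithmic and transcendental variant of Knaf's
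criterion for essential finite generation in finite extensions, which
was studied by Cutkosky and Novacoski \cite{CN} and proved by Datta
\cite{Dat}. Like Datta, we descend from the henselization. The
auxiliary torus in (2) is a familiar device of logarithmic geometry.
For $K=\kk$, step (3) amounts to the known local uniformization of
Abhyankar valuations \cite{KK,CAbh}.

\section{Statement of the results}\label{statement}

From now on $R$ is a Noetherian local domain with quotient field $K$,
the extension $K^*/K$ is finitely generated, and $\nu^*$ is a
valuation of $K^*$ whose restriction $\nu$ dominates $R$. By
Abhyankar's inequality \cite{Ab}, $\trdeg(\kappa/\kappa(R))$ is
finite, and so are the rational ranks $r$ of $\nu$ and $s$ of $\nu^*$.
In particular $\Gamma^*$ is countable and has finite rank.

If $A$ is a subring of a valuation ring, $A_\loc$ denotes its
localization at the center of the valuation. A \emph{model} of $K$ (of
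$K^*$) is a ring $R[f_1,\dots,f_n]_\loc$, with $f_i\in V^*$, whose
quotient field is $K$ (respectively $K^*$). An inclusion of models is
a domination. Every model has a generating sequence, since it is
Noetherian and $\Gamma^*$ is countable. We use multi-index notation,
$0\in\NN$, and $\langle x\rangle$ is the multiplicative group
generated by a family $x$.

Let $\td(K^*/K)$ be the left side of \eqref{abh} minus the right side.
It is nonnegative and additive in towers. If it vanishes, $K^*/K$ has
a \emph{standard basis}. This is a transcendence basis $T$ made of
elements whose values are a basis of $(\Gamma^*/\Gamma)\otimes\QQ$ and
of units whose residues are a transcendence basis of
$\kappa^*/\kappa$. The value of a polynomial in $K[T]$ is then the
least value of its terms.

An Abhyankar extension is \emph{defectless} if, for some standard
basis $T$,
\begin{equation}\label{nodefect}
[K^{*h}:K(T)^h]=ef.
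\end{equation}
Here $h$ denotes henselization, and $e$ and $f$ are the ramification
index and the residue degree of $K^*/K(T)$. By Ostrowski's lemma,
\eqref{nodefect} always holds when $\kappa$ has characteristic $0$.
The choice of $T$ does not matter; see \cite{KN} or the proof of
Proposition \ref{pair}.

\begin{definition}\label{toroidal}
Let $R'\subset S'$ be regular models of $K$ and $K^*$. The generating
sequences of $\nu$ and $\nu^*$ have a \emph{toroidal structure} in
$R'\to S'$ if the following hold.
\begin{itemize}
\item[(1)] There are regular parameters
$(x_1,\dots,x_m,z_1,\dots,z_l)$ in $R'$ and
$(y_1,\dots,y_n,z_1,\dots,z_l)$ in $S'$ such that
$$x_i=\delta_i\,y_1^{a_{i1}}\cdots y_n^{a_{in}},\qquad 1\le i\le m,$$
where the $\delta_i$ are units of $S'$ and $(a_{ij})$ has rank $m$.
\item[(2)] There are generating sequences $\{x,\{Q_i\}_{i\in I}\}$ of
$\nu$ in $R'$ and $\{y,\{H_i\}_{i\in I}\}$ of $\nu^*$ in $S'$ such
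that $Q_i=y^{c_i}H_i$, with $c_i\in\NN^n$, for all $i\in I$.
\end{itemize}
The structure is \emph{strict} if the following stronger form of (2)
holds.
\begin{itemize}
\item[(3)] For every family $\{Q_i\}$ in $R'$, $\{x,\{Q_i\}\}$ is a
generating sequence of $\nu$ in $R'$ if and only if $\{y,\{Q_i\}\}$ is
a generating sequence of $\nu^*$ in $S'$.
\end{itemize}
\end{definition}

Condition (3) also controls minimality: a member $Q_i$ is redundant in
$R'$ exactly when it is redundant in $S'$.

By \emph{embedded local uniformization} of $\nu$ we mean the following
property.
\begin{itemize}
\item[(U)] Any finitely many nonzero elements of $R$ are units times
monomials in a regular system of parameters of some regular model of
$K$.
\end{itemize}
It holds if $R$ is excellent and either has residue characteristic $0$
\cite{Hir} or has dimension at most three \cite{CoP,CJS}.

\begin{theorem}\label{general}
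The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\nu^*/\nu$ is Abhyankar and defectless.
\item[(b)] For every model $S$ of $K^*$ there is a model $R_0$ of $K$
with the following property. For each model $R'\supset R_0$ of $K$
there are a model $S'$ of $K^*$, containing $R'$ and $S$, and a finite
subset of $S'$ whose union with any generating sequence of $\nu$ in
$R'$ is a generating sequence of $\nu^*$ in $S'$.
\item[(c)] Some model of $K^*$ has a generating sequence contained in
$K^\times\langle\theta_1,\dots,\theta_N\rangle$, for finitely many
nonzero $\theta_i\in K^*$.
\end{itemize}
If $\nu$ satisfies {\rm(U)}, they are also equivalent to:
\begin{itemize}
\item[(d)] For every model $S$ of $K^*$ there are regular models
$R'\subset S'$ of $K$ and $K^*$, with $S\subset S'$, in which the
generating sequences have a toroidal structure.
\end{itemize}
In that case the structure in {\rm(d)} can be taken strict if $\nu^*$
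has rank $1$ or if $r\le1$.
\end{theorem}

Clearly (b) implies (c). So does any toroidal structure, with
$\theta=y$.

\section{Abhyankar extensions of valued fields}\label{valued}

Let $\theta=(\theta_1,\dots,\theta_N)$ be nonzero elements of $K^*$,
and let $t=(t_1,\dots,t_N)$ be indeterminates. Extend $\nu^*$ to
$K^*(t)$ by $\nu^*(\sum c_\alpha t^\alpha)=\min\nu^*(c_\alpha)$. The
valuation ring of this extension is $W^*=V^*[t]_\loc$. The elements
$Y_i=\theta_it_i$ are algebraically independent over $K$. Put
$W=W^*\cap K(Y)$.

A \emph{term} of degree $\alpha\in\ZZ^N$ is an element $g=aY^\alpha$
with $a\in K^\times$. We write
$$\bar g=a\theta^\alpha=g\,t^{-\alpha}\in K^*.$$
Let $\cG$ be the group of terms, and $\cG_+$ the monoid of terms of
nonnegative value. The value of an element of $K[Y^{\pm1}]$ is the
least value of its terms. Hence terms of value $0$ with linearly
independent degrees have algebraically independent residues over
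$\kappa$, and it follows that $\td(K(Y)/K)=0$.

\begin{definition}
Let $b$ be a finite subset of $V^*\setminus\{0\}$. We call
$(\theta,b)$ a \emph{generating pair} if $\nu^*(\cG)=\Gamma^*$ and
$V^*=V[b,\bar\cG_+]_\loc$.
\end{definition}

For a generating pair, $W$ and $W^*$ have the same value group, and
\begin{equation}\label{eft}
W^*=W[b,t^{\pm1}]_\loc.
\end{equation}

We recall a standard fact on henselizations (see \cite[\S17]{End}). If
$K^*/K$ is finite, $D$ is the integral closure of $V$ in $K^*$, and
$V^*=V_1,V_2,\dots,V_n$ are the extensions of $V$ to $K^*$, then the
$V_i$ are the localizations of $D$ at its maximal ideals, and
\begin{equation}\label{hens}
D\otimes_VV^h=\prod_iV_i^h,\qquad
K^*\otimes_VV^h=\prod_i\operatorname{Frac}(V_i^h).
\end{equation}
In particular $V^{*h}$ is integral over $V^h$, and is generated as a
ring by $V^h$ and $V^*$. Nonzero elements $c_i$ are \emph{valuation
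independent} over $K^h$ if $\nu^*(\sum a_ic_i)=\min\nu^*(a_ic_i)$ for
all $a_i\in K^h$. Such a family in $K^{*h}$ has at most $ef$ members.

\begin{proposition}\label{pair}
A generating pair exists if and only if $\nu^*/\nu$ is Abhyankar and
defectless.
\end{proposition}

\begin{proof}
Let $(\theta,b)$ be a generating pair. Put $C=W[b,t^{\pm1}]$ and let
$\mathfrak n$ be the center of $\nu^*$ on $C$. Since the value groups
agree, $C_{\mathfrak n}/m_WC_{\mathfrak n}=W^*/m_WW^*$ is a field. So
$\mathfrak n$ is a generic point of the closed fiber of $C$ over $W$.
For a finitely generated domain containing a valuation ring, every
component of the closed fiber has the dimension of the generic fiber
\cite[14.3.10]{EGA}. Therefore
$$\trdeg(\kappa(W^*)/\kappa(W))=\trdeg(K^*(t)/K(Y)),$$
that is, $\td(K^*(t)/K(Y))=0$. By additivity $\td(K^*(t)/K)=0$, and so
$\td(K^*/K)=0$.

Let $T$ be any standard basis. The pair $(\theta,b)$ is still
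generating over $K(T)$, so in proving \eqref{nodefect} we may assume
that $K^*/K$ is finite. The ring $V^{*h}$ is integral over its subring
$V^h[b,\bar\cG_+]$. Hence elements of value $0$ of this subring are
invertible in it, and it contains $V^*$. Thus
$V^{*h}=V^h[b,\bar\cG_+]$.

Let $\cG_0$ be the group of terms of value $0$. Since
$\cG_0/V^\times$ is finitely generated, $A=V^h[b,\bar\cG_0]$ is a
finitely generated integral $V^h$-algebra. Let
$\alpha_1,\dots,\alpha_q$ generate it as a $V^h$-module. Choose terms
$g_1,\dots,g_e$ whose values represent $\Gamma^*/\Gamma$, so that
$\cG=\bigcup_iK^\times g_i\cG_0$. Given $0\ne\varphi\in K^{*h}$,
divide it by an element of $\bar\cG$ of the same value. This shows
that $\varphi$ is an $A$-linear combination of elements of $\bar\cG$
of value at least $\nu^*(\varphi)$. So the finite family
$\{c_k\}=\{\bar g_i\alpha_j\}$ has the following property:
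\begin{equation}\label{span}
\text{each $\varphi\in K^{*h}$ equals $\textstyle\sum a_kc_k$ with
$a_k\in K^h$, $\nu^*(a_kc_k)\ge\nu^*(\varphi)$.}
\end{equation}
Pass to a minimal subfamily with this property. Suppose that some
$\varphi=\sum a_kc_k$ has value larger than $\min\nu^*(a_kc_k)$, the
minimum being attained at $k=1$. Subtract an expression \eqref{span}
for $\varphi$. We get $c_1=\sum_{k>1}a'_kc_k$ with
$\nu^*(a'_kc_k)\ge\nu^*(c_1)$, so $c_1$ can be omitted, a
contradiction. The subfamily is therefore valuation independent. Since
it spans $K^{*h}$, we have $[K^{*h}:K^h]\le ef$. The opposite
inequality always holds.

Conversely, suppose that \eqref{nodefect} holds. Put $K_0=K(T)$ and
$V_0=V^*\cap K_0$. Let $\theta$ consist of $T$ and of elements
$g_1,\dots,g_e$ whose values represent
$\Gamma^*/\nu^*(K_0^\times)$. Let $b$ consist of:
\begin{itemize}
\item lifts $b_1,\dots,b_f$ of a basis of $\kappa^*$ over
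$\kappa(V_0)$;
\item generators of the field $K^*$ over $K$, chosen in $V^*$;
\item an element $\sigma$, integral over $V_0$, which is a unit in
$V^*$ and a nonunit in every other extension of $V_0$ to $K^*$.
\end{itemize}
The last element exists by the Chinese remainder theorem. Put
$C=V[b,\bar\cG_+]_\loc$. A nonzero polynomial in $K[T]$, divided by
one of its terms of least value, is a unit of $C$. Hence
$V_0\subset C$.

The products $g_ib_j$ are valuation independent over $K_0^h$, so by
\eqref{nodefect} they form a basis of $K^{*h}$. Each nonzero element
of $K_0^h$ is a unit of $V_0^h$ times an element of
$K^\times\langle T\rangle$. It follows that the map
$$\pi\colon C\otimes_{V_0}V_0^h\to V^{*h}$$
is surjective. By flatness of $V_0^h$, its source embeds in
$K^*\otimes_{V_0}V_0^h$, which is a product of fields by
\eqref{hens}. Take a monic $P\in V_0[X]$ with $P(\sigma)=0$. Over
$V_0^h$ it factors as $P_0P_1$, where $P_0$ reduces to a power of $X$
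and $P_1(0)$ is a unit. Then $P_0(\sigma)$ is a unit in $V^{*h}$. In
the other factors $P_1(\sigma)\ne0$, so $P_0(\sigma)=0$ there. Thus
$P_0(\sigma)$ annihilates $\ker\pi$, and $V^{*h}$ is the localization
of $C\otimes_{V_0}V_0^h$ at this element.

The local homomorphism $C\to V^{*h}$ is therefore faithfully flat. If
$c,c'\in C$ and $c/c'\in V^*$, then $c\in c'V^{*h}\cap C=c'C$. As $C$
has quotient field $K^*$, we get $C=V^*$.
\end{proof}

\begin{corollary}\label{necessity}
In Theorem \ref{general}, {\rm(c)} implies {\rm(a)}.
\end{corollary}

\begin{proof}
Suppose that $S'=R[b]_\loc$ has a generating sequence in
$\bar\cG=K^\times\langle\theta\rangle$, and put
$C=V[b,\bar\cG_+]_\loc$. A nonzero $\varphi\in S'$ is an $S'$-linear
combination of elements of $\bar\cG$ of value at least
$\nu^*(\varphi)$. One of them, say $\bar g$, has value exactly
$\nu^*(\varphi)$, and $\varphi/\bar g$ is a unit of $C$. So every
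nonzero element of $K^*$ is a unit of $C$ times an element of
$\bar\cG$. Hence $(\theta,b)$ is a generating pair.
\end{proof}

\section{Construction of generating sequences}\label{construction}

In this section $\nu^*/\nu$ is Abhyankar and defectless, and $S$ is a
model of $K^*$. We fix a generating pair $(\theta,b)$, and enlarge $b$
so that $S\subset R[b]_\loc$.

\begin{lemma}\label{descent}
There is a finite set $\Psi\subset W$ with the following property. If
$A\subset W$ is a subring containing $\Psi$, and
$B=A[b,t^{\pm1}]_\loc$, then $B$ is flat over $A$ and
$I_\gamma(B)=I_\gamma(A)B$ for all $\gamma$.
\end{lemma}

\begin{proof}
The $W$-algebra $C=W[b,t^{\pm1}]$ is torsion free, hence flat, hence
finitely presented \cite[I.3.4.7]{RG}. Let $\mathfrak n$ be the center
of $\nu^*$ on $C$. By \eqref{eft}, $C_{\mathfrak n}=W^*$.

Since $W$ has finite rank, $C$ has finitely many fibers over $W$, and
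they are Noetherian. Regard their associated primes as primes of $C$,
and choose $h\in C\setminus\mathfrak n$ lying in all those which are
not contained in $\mathfrak n$. Then any
$g\in C_h\setminus\mathfrak nC_h$ is a nonzerodivisor on every fiber
of $C_h$. By \cite[11.3.7]{EGA}, $C_h/gC_h$ is flat over $W$. So $g$
is a nonzerodivisor on $C_h/JC_h$ for every ideal $J$ of $W$. Take
$J=I_\gamma(W)$. Then $JW^*=I_\gamma(W^*)$, because the value groups
agree, and we obtain an injection
\begin{equation}\label{pure}
C_h/JC_h\hookrightarrow W^*/I_\gamma(W^*).
\end{equation}

Choose a finite presentation of $C_h$ on the generators $b$,
$t^{\pm1}$, $h^{-1}$. By \cite[11.2.6]{EGA}, it is defined and flat
over a finitely generated subring of $W$. Let $\Psi$ consist of
generators of that subring and of the coefficients of $h$ as a
polynomial in $b,t^{\pm1}$.

For $A\supset\Psi$ the presentation defines a flat $A$-algebra $C_A$
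with $C_A\otimes_AW=C_h$. Tensoring $A\hookrightarrow W$ with $C_A$
identifies $C_A$ with $A[b,t^{\pm1},h^{-1}]$, so $B=(C_A)_\loc$.
Tensoring $A/I_\gamma(A)\hookrightarrow W/J$ with $C_A$, and using
\eqref{pure}, shows that $C_A/I_\gamma(A)C_A$ injects into
$W^*/I_\gamma(W^*)$. Thus $I_\gamma(C_A)=I_\gamma(A)C_A$, and the
lemma follows by localization.
\end{proof}

Every element of $\Psi$ is a quotient of two sums of elements of
$\cG_+$, with denominator of value $0$. Fix such expressions, and let
$E_0\subset\cG_+$ be the finite set of terms occurring in them.

\begin{proposition}\label{key}
Let $R'$ be a model of $K$, and let $E\subset\cG_+$ be a finite set
such that $A=R'[E]$ contains $E_0$. Put $S'=R'[b,\bar E]_\loc$. Then:
\begin{itemize}
\item[1)] for all $\gamma$, the ideal $I_\gamma(S')$ is generated by
the elements $\bar g$, where $g$ is a term in $A$ of value at least
$\gamma$;
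\item[2)] $S'[t]_\loc$ is faithfully flat over $A_\loc$.
\end{itemize}
\end{proposition}

\begin{proof}
Lemma \ref{descent} applies to $A_\loc$, and
$B=A[b,t^{\pm1}]_\loc=S'[t]_\loc$. This gives 2). As $A$ is a graded
subring of $K[Y^{\pm1}]$, the ideal $I_\gamma(A)$ is generated by
terms. Let $J\subset I_\gamma(S')$ be the ideal described in 1). Since
$g$ and $\bar g$ differ by a unit of $B$, we have $I_\gamma(B)=JB$.
The ring $B$ is faithfully flat over $S'$, so
$I_\gamma(S')\subset JB\cap S'=J$.
\end{proof}

\begin{corollary}\label{finite}
In Theorem \ref{general}, {\rm(a)} implies {\rm(b)}.
\end{corollary}

\begin{proof}
Write $E_0=\{g_1,\dots,g_n\}$. Call $\alpha\in\NN^n$ \emph{reducible}
if there is $\beta\in\NN^n$ such that $g^\beta$ has the same degree as
$g^\alpha$ and smaller value. The reducible exponents are stable under
adding elements of $\NN^n$. By Dickson's lemma there are finitely many
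minimal ones $\alpha_i$; choose corresponding $\beta_i$. Let $R_0$ be
a model of $K$ which contains the elements $g^{\alpha_i-\beta_i}\in V$
and the finitely generated group $\langle E_0\rangle\cap V^\times$.

Let $R'\supset R_0$. The values of the $g^\alpha$ form a well ordered
set, so each $g^\alpha$ is an $R'$-multiple of some $g^\beta$ with
$\beta$ not reducible. Two such $g^\beta$ of equal degree have equal
value, and so differ by a unit of $R'$. Hence every term in $R'[E_0]$
has the form $\varphi g^\beta$ with $\varphi\in R'$. Given a
generating sequence in $R'$, we can write $\varphi$ as an $R'$-linear
combination of its monomials of value at least $\nu(\varphi)$. By
Proposition \ref{key}, adding $\bar E_0$ to this sequence gives a
generating sequence in $S'=R'[b,\bar E_0]_\loc$.
\end{proof}

\section{Arithmetic of value groups}

This section is needed only for strictness when $\nu^*$ has rank $1$.
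The element $\zeta$ below will represent an additional regular
parameter.

\begin{proposition}\label{arith}
Let $M\subset M^*$ be finitely generated subgroups of $\RR$, of ranks
$r\ge2$ and $s$, and let $0<\mu\in M$. Put $\Lambda=M\oplus\ZZ\zeta$
and $\Lambda^*=M^*\oplus\ZZ\zeta$. Define the weight
$w\colon\Lambda^*\to\RR$ by $w(v+n\zeta)=v+n\mu$. Let $F$ be a finite
set of positive elements of $M^*$. Then there are bases
$\xi_0,\dots,\xi_r$ of $\Lambda$ and
$\varepsilon_0,\dots,\varepsilon_s$ of $\Lambda^*$, of positive
weights, such that:
\begin{itemize}
\item[1)] the $\NN$-span of the $\varepsilon_j$ contains $F$ and
$\zeta$;
\item[2)] the $\xi_i$ are $\NN$-linear combinations of pairwise
disjoint sets of the $\varepsilon_j$.
\end{itemize}
\end{proposition}

We call a basis \emph{positive} if its members have positive weight.
Subtracting one member from another of larger weight keeps the basis
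positive and enlarges its $\NN$-span. We use Perron's lemma: in a
finitely generated ordered abelian group, finitely many nonnegative
elements always lie in the $\NN$-span of a basis of positive elements
(see Remark \ref{perron}). Let $M'=M^*\cap\QQ M$ and
$\Lambda'=M'\oplus\ZZ\zeta$, and extend $w$ linearly to
$\Lambda^*\otimes_\ZZ\RR$.

\begin{lemma}\label{large}
Let $v\in M'\otimes\RR$ with $w(v)>0$, and let $C>0$. There is a
finite set $F'$ of positive elements of $M'$ such that $n(v)\ge C$ for
every nonzero $n\in\Hom(M',\ZZ)$ which is nonnegative on $F'$.
\end{lemma}

\begin{proof}
Since $r\ge2$, the Euclidean algorithm gives positive bases $(f_i)$ of
$M'$ with arbitrarily small members. Choose one with
$w(v-C\sum f_i)>0$. The point $v-C\sum f_i$ lies in a rational simplex
inside the half space $w>0$. So it is a nonnegative real combination
of finitely many positive elements of $M'$. Let $F'$ consist of these
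and the $f_i$. Then $n(v)\ge C\sum n(f_i)\ge C$.
\end{proof}

\begin{lemma}\label{diagonal}
Let $F'$ be a finite set of positive elements of $M'$. There is a
positive basis $e_0,\dots,e_r$ of $\Lambda'$, whose $\NN$-span
contains $F'$ and $\zeta$, such that
$\Lambda=\bigoplus\ZZ d_ie_i$ for some positive integers $d_i$.
\end{lemma}

\begin{proof}
Choose a basis $g_1,\dots,g_r$ of $M'$ with $M=\bigoplus\ZZ d_ig_i$
and $d_i>0$. Put $D=d_1\cdots d_r$. The operations of subtracting one
basis vector from another generate the finite group
$\mathrm{SL}_r(\ZZ/D)$. So there is $n_0$ such that each element of
this group is a product of at most $n_0$ of them. Put $B=4^{n_0}D$.

By Lemma \ref{large} and Perron's lemma, $M'$ has a positive basis
$f_1,\dots,f_r$ whose $\NN$-span contains $F'$ and in which all
coordinates of $\mu$ are at least $2DB$. We may assume that $f_1$ is
its least member and, after subtractions, that $f_2<2f_1$. Dirichlet's
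theorem gives integers $1\le q\le B$ and $0\le p\le2B$ with
$0<|qf_2-pf_1|<f_1/B$. Then $m=D|qf_2-pf_1|$ lies in $M$, we have
$0<m<4^{-n_0}f_1$, and $\mu-m$ has nonnegative coordinates. Put
$$e_0=\zeta-(\mu-m)\in\Lambda,\qquad e_i=f_i\quad(1\le i\le r).$$
This is a positive basis of $\Lambda'$ whose $\NN$-span contains $F'$
and $\zeta$, and $w(e_0)=m$.

Suppose that $e_1,\dots,e_r$ have weights at least $c$, where
$c\ge4m$. Given distinct $i,j\ge1$, subtract a multiple of $e_0$ from
$e_j$ to bring its weight into $[c/4,c/2]$, and then subtract $e_j$
from $e_i$. The weights of $e_1,\dots,e_r$ are now at least $c/4$. In
this way we can carry out any $n_0$ successive subtractions on the
induced basis of $\Lambda'/\ZZ e_0\cong M'$.

After changing the sign of $g_1$ if necessary, the matrix from $(f_i)$
to $(g_i)$ has determinant $1$. So we can reach a positive basis with
$e_i\equiv g_i$ modulo $DM'+\ZZ e_0$ for $i\ge1$. Then
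$e_0,d_1e_1,\dots,d_re_r$ lie in $\Lambda$ and span a subgroup of
index $D$ in $\Lambda'$. They are therefore a basis of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arith}]
Write $M^*=M'\oplus\ZZ h_1\oplus\dots\oplus\ZZ h_d$. If $d=0$, Lemma
\ref{diagonal} suffices, so assume $d>0$. Choose
$\tau_j\in M'\otimes\RR$ with $w(\tau_j)=h_j$. Each $v\in F$ can be
written
$$v=v'+\sum_jv_j(h_j-\tau_j),\qquad v'\in M'\otimes\RR,\quad
v_j\in\ZZ,\quad w(v')>0.$$
Take $C>(r+1)\max_{v\in F}\sum_j|v_j|$. Let $F'$ be the union of the
sets given by Lemma \ref{large} for the $v'$. Take $(e_i)$ as in Lemma
\ref{diagonal}, with dual basis $(n_i)$. Let $I$ be the set of $i$
such that $n_i$ is nonzero on $M'$. Then $n_i(v')\ge C$ for $i\in I$.
Choose $a\in I$ with $w(e_a)$ maximal.

Put $h'_j=h_j-\sum_{i\in I}b_{ji}e_i$, where
$b_{ji}=\lfloor n_i(\tau_j)\rfloor$ for $i\ne a$, and the integer
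$b_{ja}$ is chosen so that $0\le w(h'_j)<w(e_a)$. Then
$$h_j-\tau_j=h'_j-\sum_{i\in I}\rho_{ji}e_i,$$
with $0\le\rho_{ji}<1$ for $i\ne a$. The left side has weight $0$, so
$|\rho_{ja}|\le r$. Since $w(\Lambda')=M'$, the weights of the $h'_j$
are nonzero and distinct. We number them increasingly, and replace
$e_a$ by the $d+1$ elements
$$h'_1,\quad h'_2-h'_1,\quad\dots,\quad h'_d-h'_{d-1},\quad
e_a-h'_d,$$
whose sum is $e_a$. This gives a positive basis $(\varepsilon_j)$ of
$\Lambda^*$. Its $\NN$-span contains $\zeta$, and 2) holds with
$\xi_i=d_ie_i$.

In this basis, $v'$ and $h_j-\tau_j$ have coordinate $0$ at $e_i$ for
$i\notin I$. The other coordinates of $v'$ are at least $C$, and those
of $h_j-\tau_j$ are at most $r+1$ in absolute value. Hence each
$v\in F$ has nonnegative coordinates.
\end{proof}

\section{Sequences of monoidal transforms}

Let $A$ be a regular model, and let $x=(x_1,\dots,x_m)$ be part of a
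regular system of parameters. We call the $x_i$ \emph{marked}, and
call $x$ \emph{independent} if their values are rationally
independent.

If $i\ne j$ and $\nu^*(x_i)\le\nu^*(x_j)$, then $A_1=A[x_j/x_i]_\loc$
is the monoidal transform of $A$ along $\nu^*$ with center
$(x_i,x_j)$. We call it a \emph{toric transform}. In the marked list
we replace $x_j$ by $x_j/x_i$, and delete this element if it is a
unit. The quotient of $A[x_j/x_i]$ by the $x_k$ with $k\ne j$ is a
polynomial ring over $A/(x)$. So the new list is part of a regular
system of parameters of $A_1$.

If $x$ is independent, nothing is deleted, and both $\langle x\rangle$
and $A/(x)$ are unchanged. Elements which complete $x$ to a regular
system of parameters of $A$ then do the same in $A_1$.

The next lemma goes back to Zariski \cite{Z}. The invariant used for
1) is of the kind introduced by Goward \cite{Gow}.

\begin{lemma}\label{toric}
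\begin{itemize}
\item[1)] Given finitely many Laurent monomials in $x$ of nonnegative
value, there is a sequence of toric transforms after which the marked
parameters are independent and each given element is a unit times a
monomial in them.
\item[2)] Each nonzero $\varphi\in A$ is a finite sum $\sum c_px^p$,
with distinct exponents $p$ and $c_p\in A\setminus(x)$.
\item[3)] If $x$ is independent and $0\ne\varphi\in A$, then after
toric transforms $\varphi=x^pc$ with $c\notin(x)$. Further toric
transforms preserve this form.
\end{itemize}
\end{lemma}

\begin{proof}
1) Suppose that $p$ has entries of both signs. Take the center
$(x_i,x_j)$ with $p_i$ maximal and $p_j$ minimal. In the exponent of
$x^p$, one or both of these entries are replaced by a single entry
$p_i+p_j$, which lies strictly between them. So either $\max p-\min p$
drops, or it is unchanged and the number of extremal entries drops.
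Eventually the entries are all $\ge0$ or all $\le0$, and they are all
$\ge0$ if $\nu^*(x^p)\ge0$. Monomials remain monomials up to units, so
we can treat the given elements one at a time. If $p\ne0$ and
$\nu^*(x^p)=0$, the final exponent is $0$, which forces a deletion.
Repeating this, we reach an independent list.

2) Expand repeatedly the coefficients which lie in $(x)$. We find
elements $c_p$, each zero or outside $(x)$, with
$\varphi\equiv\sum_{|p|<n}c_px^p$ modulo $(x)^n$ for all $n$. Let
$p_1,\dots,p_k$ be the minimal exponents with $c_p\ne0$, and let
$J=(x^{p_1},\dots,x^{p_k})$. Krull's intersection theorem gives
$\varphi\in J$. By Artin--Rees, $(x)^n\cap J\subset(x)J$ for large
$n$. Hence $\varphi=\sum(c_{p_i}+c'_i)x^{p_i}$ with $c'_i\in(x)$.

3) Let $x^{p_1}$ be the monomial of least value in 2), and apply 1) to
the $x^{p_i-p_1}$. The form persists because $A/(x)$ does not change.
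\end{proof}

\begin{remark}\label{perron}
The argument for 1), applied to a positive basis of a finitely
generated ordered abelian group, proves Perron's lemma.
\end{remark}

\begin{lemma}\label{down}
Let $A\subset B$ be regular models with independent marked parameters
$x$ and $y$. Suppose that each $x_i$ is a unit times a monomial in
$y$, and that $A/(x)\to B/(y)$ is injective. Let
$\varphi\in\operatorname{Frac}(A)$ be a unit of $B$ times a Laurent
monomial in $y$. Then $\nu^*(\varphi)\in\nu^*(\langle x\rangle)$. If
$\varphi\in A$, then after toric transforms of $A$ it is a unit times
a monomial in the marked parameters.
\end{lemma}

\begin{proof}
Transform $A$ so that $\varphi=x^pc/c'$ with $c,c'\notin(x)$. If
$\varphi\in A$, we can take $c'=1$ and $p\ge0$. By Lemma
\ref{toric}\,1), toric transforms of $B$ restore the hypotheses. Now
$c,c'\notin(y)$, so no $y_j$ divides them. But $c/c'$ is a unit times
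a Laurent monomial in $y$. It is therefore a unit of $B$ and has value
$0$, which gives both assertions.
\end{proof}

\section{Toroidalization of generating sequences}

In this section we finish the proof of Theorem \ref{general} and prove
the following.

\begin{theorem}\label{main}
Let $K^*/K$ be an extension of algebraic function fields over a field
$\kk$ of characteristic $0$. Let $\nu^*$ be a $\kk$-valuation of $K^*$
with restriction $\nu$ to $K$. Let $R\subset S$ be algebraic regular
local rings of $K$ and $K^*$ dominated by $\nu^*$. The following are
equivalent.
\begin{itemize}
\item[(i)] $\nu^*/\nu$ is Abhyankar.
\item[(ii)] There are sequences of monoidal transforms $R\to\bar R$
and $S\to\bar S$ along $\nu^*$ such that $\bar S$ dominates $\bar R$
and the generating sequences of $\nu$ and $\nu^*$ have a toroidal
structure in $\bar R\to\bar S$.
\end{itemize}
If $\nu$ has rational rank at most $1$, or if $\trdeg(K/\kk)\le2$, the
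structure in {\rm(ii)} can be taken strict.
\end{theorem}

Assume that $\nu^*/\nu$ is Abhyankar and defectless, and keep $S$,
$\theta$, $b$ and $E_0$ from Section \ref{construction}. Fix a finite
set $\Phi\subset K^\times$ which contains:
\begin{itemize}
\item the coefficients of the terms in $E_0$;
\item elements whose values span $\Gamma\otimes\QQ$;
\item units of $V$ whose residues form a transcendence basis of
$\kappa/\kappa(R)$.
\end{itemize}

A regular model $R'$ of $K$ with regular parameters $(x,z)$ is
\emph{prepared} if $x$ is independent and every element of $\Phi$ is a
unit of $R'$ times a Laurent monomial in $x$. Then $x$ has $r$
members, and $\kappa$ is algebraic over $\kappa(R')$. We write
$z=(z_1,\dots,z_l)$. Toric transforms in $x$ keep a model prepared. If
(U) holds, a prepared model exists: apply (U) to numerators and
denominators of the elements of $\Phi$, and then Lemma
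\ref{toric}\,1).

Let $R'$ be prepared. Put $L=\langle x,Y\rangle\subset\cG$, and let
$U$ be its subgroup of elements of value $0$. The group $M^*=\nu^*(L)$
has rank $s$. We call $\eta=(\eta_1,\dots,\eta_s)\in L^s$
\emph{admissible} if the values $\nu^*(\eta_j)$ form a positive basis
of $M^*$ whose $\NN$-span contains the values of the $x_i$ and of the
terms in $E_0$. Such an $\eta$ exists by Perron's lemma. We then have
$L=U\times\langle\eta\rangle$ and $E_0\subset R'[U,\eta]$. Define
$$y_j=\bar\eta_j,\qquad S(R',\eta)=R'[b,\bar U,y]_\loc.$$
Since $U$ is finitely generated, this is a model of $K^*$ containing
$S$, and Proposition \ref{key} applies to it with $A=R'[U,\eta]$.

\begin{proposition}\label{regular}
The ring $S'=S(R',\eta)$ is regular, with regular parameters $(y,z)$.
With these parameters, the generating sequences of $\nu$ and $\nu^*$
have a toroidal structure in $R'\to S'$.
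\end{proposition}

\begin{proof}
Let $P=\{u\eta^\beta\mid u\in U,\ \beta\in\NN^s\}$. This monoid spans
$A$ over $R'$. Each $x_i$ lies in $P$, so it is a unit of $S'$ times a
monomial in $y$. The exponent matrix has rank $r$, because $x$ is
independent.

A term $g\in A$ can be written $g=\sum\varphi_ig_i$, with
$\varphi_i\in R'$ and distinct $g_i\in P$ of the same degree. The
quotients $g_i/g_j$ lie in $L\cap K^\times=\langle x\rangle$, which
meets $U$ trivially. So at most one $g_i$ lies in $U$. If
$\nu^*(g)>0$, the coefficient of that $g_i$ lies in $m_{R'}$, and
hence $\bar g\in(y,z)S'$. Proposition \ref{key} now gives
$m_{S'}=(y,z)$. On the other hand, $R'$ is universally catenary, so
the dimension formula and \eqref{abh} give
\begin{align*}
\dim S'&=r+l+\trdeg(K^*/K)-\trdeg(\kappa(S')/\kappa(R'))\\
&\ge r+l+\trdeg(K^*/K)-\trdeg(\kappa^*/\kappa)=s+l.
\end{align*}
Thus $S'$ is regular with regular parameters $(y,z)$.

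Clear denominators in the $g_i/g_1$. We see that for every term
$g\in A$, the element $\bar g$ is a unit of $S'$ times
$\varphi y^\beta$, with $\varphi\in R'$ and $\beta\in\ZZ^s$. Write
$\varphi=y^cH$, where $H\in S'$ is divisible by no $y_j$. Then
$\bar g$ is a unit times $y^{\beta+c}H$, and $\beta+c\in\NN^s$ because
$\bar g\in S'$.

By Proposition \ref{key}, countably many $\bar g$ suffice to generate
all the ideals $I_\gamma(S')$. Let $\{Q_i\}$ consist of the
corresponding elements $\varphi$ and of a generating sequence of $\nu$
in $R'$. Factor $Q_i=y^{c_i}H_i$ as above. Then $\{x,\{Q_i\}\}$ and
$\{y,\{H_i\}\}$ are generating sequences.
\end{proof}

In the next lemma $x$ need not be independent.

\begin{lemma}\label{strict}
Let $R'$ be a regular model of $K$ with marked parameters
$x_1,\dots,x_m$. Let $L=U\times\langle\eta_1\rangle\times\dots\times
\langle\eta_n\rangle$ be a finitely generated subgroup of $\cG$, where
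the elements of $U$ have value $0$ and the $\eta_j$ have positive
value. Suppose that $L\cap K^\times=\langle x\rangle$, that
$A=R'[U,\eta]$ contains $E_0$, and that $x_i\in U\eta^{a_i}$ for
vectors $a_i\in\NN^n$ with pairwise disjoint supports. Then condition
{\rm(3)} of Definition \ref{toroidal} holds for $y=\bar\eta$ and
$S'=R'[b,\bar U,y]_\loc$.
\end{lemma}

\begin{proof}
Let $P=\{u\eta^\beta\mid u\in U,\ \beta\in\NN^n\}$. For $g\in P$ and
$c\in\ZZ^m$, the condition $gx^c\in P$ is a separate lower bound on
each $c_i$, because the supports are nonempty and disjoint. Hence the
elements of $P$ of a given degree, if there are any, are the $g_0x^c$
with $c\in\NN^m$, for a single $g_0\in P$. In degree $0$ we have
$g_0=1$. In particular each term in $A$ has the form $\varphi g_0$,
with $\varphi\in R'$ and $g_0\in P$. By Proposition \ref{key}\,1), if
$\{x,\{Q_i\}\}$ is a generating sequence in $R'$, then $\{y,\{Q_i\}\}$
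is one in $S'$.

Conversely, let $\{y,\{Q_i\}\}$ be a generating sequence in $S'$, and
let $\varphi\in I_\gamma(R')$. Let $J$ be the homogeneous ideal of $A$
generated by the $\eta^\beta Q^\alpha$ of value at least $\gamma$.
Then $\varphi\in JS'[t]_\loc$. By Proposition \ref{key}\,2), we have
$h\varphi\in J$ for some $h\in A$ of value $0$. By homogeneity we may
take $h$ to be a term. It is then a unit of $R'$ times an element of
$U$, so $\varphi\in J$. Taking degree $0$, we find that $\varphi$ is
an $R'$-linear combination of elements $gQ^\alpha$ of value at least
$\gamma$, with $g\in P$ of degree $0$. These $g$ are monomials in $x$.
\end{proof}

\begin{corollary}\label{easy}
The structure in Proposition \ref{regular} is strict if $r\le1$ or
$l=0$.
\end{corollary}

\begin{proof}
If $r\le1$, Lemma \ref{strict} applies. If $l=0$, then $x$ and $y$ are
independent regular systems of parameters. By Lemma \ref{toric}\,2)
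each is already a generating sequence, so both sides of (3) always
hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We noted that each of (b) and (d) implies (c). Corollaries
\ref{necessity} and \ref{finite} give
(c)$\Rightarrow$(a)$\Rightarrow$(b). Under (U), Proposition
\ref{regular} gives (a)$\Rightarrow$(d). By Corollary \ref{easy}, it
remains to obtain strictness when $\Gamma^*\subset\RR$, $r\ge2$, and
we have a prepared model $R_1$ with $l\ge1$.

The group $M=\nu(\langle x\rangle)$ is dense in $\RR$. So after toric
transforms and renumbering we may assume $\nu(x_1)<\nu(z_1)$. Replace
$z_1$ by $z_1+x_1$, so that $\mu=\nu(z_1)$ lies in $M$. Choose an
admissible $\eta$ and put $S_1=S(R_1,\eta)$. Sending $z_1$ to $\zeta$,
and the $x_i$ and $\eta_j$ to their values, we identify
$$\langle x,z_1\rangle=M\oplus\ZZ\zeta,\qquad
\langle\eta,z_1\rangle\cong(L\times\langle z_1\rangle)/U
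=M^*\oplus\ZZ\zeta.$$
Apply Proposition \ref{arith} with $F=\{\nu^*(\eta_j)\}$. We get bases
$x'$ of $\langle x,z_1\rangle$ and $\eta'$ of
$\langle\eta,z_1\rangle$, of positive values. The $\eta_j$ and $z_1$
are monomials in $\eta'$. Modulo $U$, the $x'_i$ are monomials in
disjoint sets of the $\eta'_j$. By disjointness, the $x_i$ and $z_1$
are monomials in $x'$. Put
$$y'=\bar\eta',\qquad R'=R_1[x']_\loc,\qquad
S'=S_1[y']_\loc=R'[b,\bar U,y']_\loc.$$

The maximal ideals of $R'$ and $S'$ are $(x',z_2,\dots,z_l)$ and
$(y',z_2,\dots,z_l)$, and their residue fields are those of $R_1$ and
$S_1$. By the dimension formula, $\dim R'=r+l$ and $\dim S'=s+l$. So
these are regular systems of parameters, and they satisfy (1) of
Definition \ref{toroidal}. Lemma \ref{strict}, applied to
$L\times\langle z_1\rangle=U\times\langle\eta'\rangle$, gives (3).
\end{proof}

To obtain monoidal transforms we use the following form of Local
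Monomialization. It is \cite[Theorem 1.1]{CStr}, which refines
\cite[Theorem 1.4]{CTr}.

\begin{theorem}[Cutkosky]\label{cut}
In the setting of Theorem \ref{main}, let $0\ne\varphi\in S$. There
are sequences of monoidal transforms $R\to R_1$ and $S\to S_1$ along
$\nu^*$, with $S_1$ dominating $R_1$, and regular parameters
$(u_1,\dots,u_m)$ in $R_1$ and $(v_1,\dots,v_n)$ in $S_1$, such that
$\varphi$ is a unit times a monomial in $v$, and
$u_i=\delta_i\prod_jv_j^{c_{ij}}$ with units $\delta_i\in S_1$ and a
matrix $(c_{ij})$ of rank $m$.
\end{theorem}

We also use a consequence of the local criterion for flatness. A local
homomorphism from a regular local ring to a Noetherian local ring is
faithfully flat if it sends a regular system of parameters to a
regular sequence.

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{necessity} shows that (ii) implies (i). Assume (i). The
extension is defectless, since the residue characteristic is $0$.
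Choose $\theta$, $b$, $E_0$ and $\Phi$ as above. Write the elements of
$\Phi$ as quotients of elements of $R$, and those of $\theta$ and $b$
as quotients of elements of $S$. Apply Theorem \ref{cut} to the
product of all these numerators and denominators. Each of them becomes
a unit times a monomial in $v$.

Mark all of $u$ and $v$. By Lemma \ref{toric}\,1) there are toric
transforms $R_1\to R_2$, and then $S_1\to S_2$, such that
$R_2\subset S_2$, the marked parameters $x$ of $R_2$ and $y$ of $S_2$
are independent, and each $x_i$ is a unit times a monomial in $y$.
Complete $x$ to regular parameters $(x,z)$ of $R_2$.

\smallskip
\emph{Step 1: $(y,z)$ is part of a regular system of parameters of
$S_2$.} For an algebraic regular local ring $A$ with marked
parameters, let $\Omega^{\log}_A$ be the module generated by
$\Omega_{A/\kk}$ and the logarithmic differentials of the marked
parameters. It is free. A basis is formed by these logarithmic
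differentials, the differentials of the unmarked parameters, and the
$d\tau_i$, where $\tau$ lifts a transcendence basis of
$\kappa(A)/\kk$. Comparing generators shows that
$\Omega^{\log}_{A_1}=\Omega^{\log}_A\otimes A_1$ for a toric transform
$A\to A_1$.

Choose $\tau$ for $R_1$ and extend it to such a family $\tau^*$ for
$S_1$. In $\Omega^{\log}_{S_1}\otimes\kappa^*$ we have
$du_i/u_i\equiv\sum_jc_{ij}\,dv_j/v_j$ modulo the span of $d\tau^*$.
The matrix $(c_{ij})$ has rank $m$ over $\kappa^*$, so the map
$$\Omega^{\log}_{R_1}\otimes\kappa^*\to
\Omega^{\log}_{S_1}\otimes\kappa^*$$
is injective. It coincides with the corresponding map for
$R_2\to S_2$. Hence the $dz_i$ are linearly independent in
$\Omega^{\log}_{S_2}\otimes\kappa^*$. Elements of $(y)+m_{S_2}^2$ have
differential $0$ there, and the claim follows. In particular
$R_2/(x)\to S_2/(y)$ is faithfully flat, hence injective.

\smallskip
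\emph{Step 2: preparation of $R_2$.} Apply Lemma \ref{down} to the
numerators and denominators of the elements of $\Phi$. After further
toric transforms, $R_2$ is prepared. We transform $S_2$ so that it
still contains $R_2$, with the $x_i$ units times monomials in $y$. The
conclusion of Step 1 is preserved. Put $\bar R=R_2$.

\smallskip
\emph{Step 3: identification of $S_2$.} Choose an admissible $\eta'$
for $\bar R$, and put $y'=\bar\eta'$ and $S'=S(\bar R,\eta')$. The
elements of $b$, $\bar U$ and $y'$ have nonnegative value, and are
units of $S_2$ times Laurent monomials in $y$. So after toric
transforms of $S_2$ we have $S'\subset S_2$, and the $y'_j$ are units
times monomials in $y$. By Proposition \ref{regular}, $z$ is a regular
system of parameters of $S'/(y')$. Hence $S'/(y')\to S_2/(y)$ is
injective, as in Step 1.

The ring $S'$ has quotient field $K^*$, so Lemma \ref{down} applies to
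$S'\subset S_2$ and each $y_j$. It gives $\nu^*(y_j)\in M^*$. Thus the
$\nu^*(y_j)$ form a basis of $M^*$ whose $\NN$-span contains the
values of $\eta'$. Choose $\eta_j\in\langle\eta'\rangle$ with
$\nu^*(\eta_j)=\nu^*(y_j)$. Then $\eta$ is admissible. Since $y$ is
independent, $\bar\eta_j$ is a unit of $S_2$ times $y_j$.

It follows that $S(\bar R,\eta)\subset S_2$, and that the regular
parameters $(\bar\eta,z)$ of the first ring are a regular sequence in
the second. This inclusion is faithfully flat and birational, so it is
an equality. Put $\bar S=S_2$. Proposition \ref{regular} gives (ii).

Finally, if $\trdeg(K/\kk)\le2$, then $r+l\le2$, so $r\le1$ or $l=0$.
The last assertion follows from Corollary \ref{easy}.
\end{proof}

\begin{remark}
In dimension two a nontrivial monoidal transform is quadratic, and the
structure in Theorem \ref{main} is strict. For finite extensions we
thus recover the toroidalization of \cite{GHK}. The same strict form
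holds for a dominant morphism from a variety of any dimension to a
surface, along exactly those valuations which satisfy \eqref{abh}.
\end{remark}

\begin{example}
Let $\kk$ have characteristic $0$, and let $K=\kk(x)$ and
$K^*=\kk(x,y)$. Let $\nu^*$ be the order in $x$ after the substitution
$y=\exp(x)-1$. Then $\Gamma^*=\Gamma$ and $\kappa^*=\kappa$, so
\eqref{abh} fails. Hence this map from a surface to a curve has no
toroidalization of generating sequences. For $R=\kk[x]_\loc$ and
$S=\kk[x,y]_\loc$ we nevertheless have $\gr_\nu(R)=\gr_{\nu^*}(S)$. So
the necessity of \eqref{abh} depends on defining generating sequences
by valuation ideals, as in \cite{Spi,GHK}. It would fail if we asked
only that initial forms generate the graded ring.
\end{example}

\begin{remark}
Two refinements are not proved here. When $\nu^*$ has rank $1$ and
$r\ge2$, we do not show that the strict models of Theorem
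\ref{general} can be reached by monoidal transforms. When $\nu^*$ has
higher rank and $r\ge2$, we do not claim strictness in general with
both rings regular: (b) gives identical later members, and (d) gives
regular rings. As for (U), condition (d) with $K^*=K$ already implies
local uniformization of $\nu$, so some hypothesis of this kind is
needed for that part of the theorem.
\end{remark}

\end{document}
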